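\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Interior points of random self-similar sets]{Critical probability for interior points of a class of random self-similar sets with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(f_i)_{i=1}^N$ be an iterated function system of finite type on $\mathbb{R}^d$ whose attractor has interior points, and let $E$ be the random set obtained by percolation on its tree of words. We prove that $E$ has interior points with positive probability if and only if each point of some open set lies in $E$ with positive probability, and we give an equivalent condition by finitely many matrix inequalities. This determines the critical probability for interior points and shows that the interior is empty at the critical value. The critical probability is the reciprocal of a branching number, which can be strictly smaller than the lower spectral radius. For equi-contractive systems with attractor $[0,1]$, a phase of positive Lebesgue measure and empty interior occurs exactly when the equal-weight self-similar measure is singular. The first result covers all rational projections of fractal percolation, and the second covers the systems that generate Pisot Bernoulli convolutions.
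\end{abstract}
\maketitle

\section{Introduction}
A basic problem about a random Cantor set is to decide when its projections contain an interval. The problem goes back to Dekking and Grimmett \cite{DG} and Falconer and Grimmett \cite{FG}. A projection in a rational direction is a random self-similar set with overlaps of finite type. In this note, we solve the problem for such sets.

Our starting point is the method of Zhu \cite{Z}, who found the exact order of the quantization error for a class of overlapping self-similar measures. Following Feng \cite{F03,F09}, he records the overlaps by products of finitely many non-negative matrices. He studies these products on one well-chosen piece of the attractor, with the help of a Gibbs measure of Feng and Lau \cite{FL02}, and returns to the whole attractor by self-similarity. We apply this method to a branching process in place of a measure.

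\subsection{Random self-similar sets}
Let $\A:=\{1,\ldots,N\}$. We write $\A_n$ for the set of words of length $n$ and $|w|$ for the length of a word $w$. Let $f_i$, $i\in\A$, be invertible affine contractions of $\mathbb{R}^d$; repetitions are allowed. Let $K$ be the attractor of this iterated function system (IFS), and put $f_w:=f_{w_1}\circ\cdots\circ f_{w_n}$. The sets $f_w(K)$, $w\in\A_n$, are the \emph{cylinders} of order $n$. A sequence $\omega\in\A^{\mathbb{N}}$ is a \emph{coding} of $x$ if $x\in f_w(K)$ for every prefix $w$ of $\omega$.

Let $W$ be a random subset of $\A$, and put $p_j:=\PP(j\in W)$. Attach an independent copy $W_v$ of $W$ to every word $v$. The empty word is \emph{retained}, and $vj$ is retained if $v$ is retained and $j\in W_v$. We study the random compact set
\[
E:=\bigcap_{n\geq0}\ \bigcup_{v\in\A_n\ \mathrm{retained}}f_v(K).
\]
If the letters are put into $W$ independently with a common probability $p\in(0,1)$, we write $E_p$ for $E$.

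For coordinate projections of fractal percolation, the relevant branching process has a single type, and the answer is known \cite{DG,FG}. Other directions were studied by Rams and Simon \cite{RS}. Processes with several types appear in the work of Dekking and Simon \cite{DS} on differences of random Cantor sets. For such differences, Dekking and Kuijvenhoven \cite{DK} related the existence of intervals to a lower spectral radius, and M\'ora, Simon and Solomyak \cite{MSS} found examples with positive Lebesgue measure and empty interior. See also \cite{LL} for a recent study of a random Cantor set with overlaps.

The closest work is that of Orgov\'anyi and Simon \cite{OS1,OS2} on homogeneous integer IFSs. Under positivity assumptions on the associated matrices, they expressed the critical probability for positive Lebesgue measure by a Lyapunov exponent. For interior points, they obtained a necessary condition in terms of the lower spectral radius, and a separate sufficient condition. These give the critical probability in special cases, and the general case was left open. They also found a family of IFSs with an interval of parameters on which $E_p$ has positive measure and empty interior.

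\subsection{Finite-type condition and expectation matrices}
We say that $(f_i)_{i=1}^N$ satisfies the \emph{finite-type condition} (FTC) if the set of neighbour maps
\[
\Gamma:=\{f_u^{-1}f_v:\ |u|=|v|,\ f_u(K)\cap f_v(K)\neq\emptyset\}
\]
is finite. For equi-contractive IFSs with attractor $[0,1]$, this is the condition used in \cite{F03,Z}. For $i\in\A$, we define $\Gamma\times\Gamma$ matrices by
\[
M_i(h,h'):=\sum_{j:\ f_i^{-1}hf_j=h'}p_j,\qquad
D_i(h,h'):={\rm card}\{j: f_i^{-1}hf_j=h'\}.
\]
Put $M_u:=M_{u_1}\cdots M_{u_n}$, and define $D_u$ likewise. For $E_p$ we have $M_i=pD_i$. Let $\one_S$ denote the indicator column vector of $S\subset\Gamma$. Inequalities between vectors are understood coordinatewise.

By a \emph{family} we mean a non-empty collection $\cS$ of non-empty subsets of $\Gamma$. Let $\kappa_m(\cS)$ be the largest $\kappa$ such that, for all $S\in\cS$ and $u\in\A_m$, there is an $S'\in\cS$ with $D_u\one_S\geq\kappa\one_{S'}$.

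\subsection{Statement of the main results}
For $x\in K$, the \emph{branching number} of the codings of $x$ is
\[
\beta(x):=\sup\Big\{t\geq1:\ \inf_{\Pi}\sum_{w\in\Pi}t^{-|w|}>0\Big\},
\]
where $\Pi$ runs over the finite sets of words which contain a prefix of every coding of $x$. We put $\beta(x):=0$ for $x\notin K$, and define
\[
\beta_*:=\sup\Big\{\inf_{x\in U}\beta(x):\ U\subset\mathbb{R}^d\ \text{is open and non-empty}\Big\}.
\]

\begin{theorem}\label{main}
Assume that $(f_i)_{i=1}^N$ satisfies the FTC, that $K$ has interior points, and that $\PP(W=\emptyset)>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $E$ has interior points with positive probability.
\item[(b)] There is a non-empty open set $U$ with $\PP(x\in E)>0$ for every $x\in U$.
\item[(c)] There are $m\geq1$ and a family $\cS$ such that, for all $S\in\cS$ and $u\in\A_m$, some $S'\in\cS$ satisfies $M_u\one_S\geq2\cdot\one_{S'}$.
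\end{enumerate}
When they hold, $E$ is almost surely the closure of its interior. For $E_p$, they hold if and only if $p>1/\beta_*$. Moreover,
\begin{equation}\label{formula}
\beta_*=\sup_{m\geq1}\ \max_{\cS}\ \kappa_m(\cS)^{1/m}.
\end{equation}
\end{theorem}

No irreducibility or positivity of the matrices is assumed, and the critical case is included. By (c), the existence of interior points depends on the law of $W$ only through $(p_j)_{j=1}^N$. Example \ref{counter} shows that $\beta_*$ cannot be replaced by the lower spectral radius.

Our second result concerns the IFSs of \cite{Z} whose attractor is an interval:
\begin{equation}\label{line}
f_i(x)=\rho x+b_i,\quad 0<\rho<1,\quad 0=b_1\leq\cdots\leq b_N=1-\rho,\quad K=[0,1].
\end{equation}
Let $\mu$ be the self-similar measure with equal weights $1/N$. It is well known that $\mu$ is either absolutely continuous or singular.

\begin{theorem}\label{gap}
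Let $(f_i)_{i=1}^N$ be as in \eqref{line} and satisfy the FTC. There is a $\lambda\geq0$ such that $\beta(x)=e^\lambda$ for Lebesgue almost every $x\in[0,1]$. Almost surely on $\{E_p\neq\emptyset\}$, the set $E_p$ is Lebesgue null if $p<e^{-\lambda}$, and has positive measure if $p>e^{-\lambda}$. Furthermore:
\begin{enumerate}
\item If $\mu$ is absolutely continuous, then $\beta_*=e^\lambda=N\rho$. Almost surely on $\{E_p\neq\emptyset\}$, the set $E_p$ contains an interval if $p>1/(N\rho)$, and is Lebesgue null otherwise.
\item If $\mu$ is singular, then $\beta_*<e^\lambda$. For $p\in(e^{-\lambda},1/\beta_*]\cap(0,1)$, almost surely on $\{E_p\neq\emptyset\}$, the set $E_p$ has positive Lebesgue measure and empty interior.
\end{enumerate}
\end{theorem}

The formula $e^{-\lambda}$ for the first threshold extends the result of \cite{OS2} from integer IFSs on the line to those in \eqref{line}. The main new assertion of Theorem \ref{gap} is the dichotomy between (1) and (2).

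\section{Preliminaries}
We collect here the known results that we use. We write $X\asymp Y$ if $X/Y$ is bounded away from zero and infinity.

\subsection{Percolation on trees}
By compactness, $x\in E$ if and only if some coding of $x$ has all its prefixes retained. Applied to the tree of these prefixes, Lyons's theorem reads as follows.

\begin{thma}(See \cite[Theorem 6.2]{Ly}.)
We have $\PP(x\in E_p)>0$ if $p\beta(x)>1$, and $\PP(x\in E_p)=0$ if $p\beta(x)<1$.
\end{thma}

\begin{remark}\label{zeroone}
We have $E=\bigcup_{j\in W}f_j(E^j)$, where the $E^j$ are copies of $E$, independent of each other and of $W$. A finite union of closed sets has empty interior exactly when each of them has. So the probability that $E$ has empty interior is a fixed point of the generating function of ${\rm card}(W)$. If $\PP(W=\emptyset)>0$, the only fixed points in $[0,1]$ are $1$ and $\PP(E=\emptyset)$. Hence (a) implies that $E$ has interior points almost surely on $\{E\neq\emptyset\}$. The same argument applies to positive Lebesgue measure.
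\end{remark}

\subsection{Net intervals and their matrices}\label{net}
This subsection and the next are needed only for Theorem \ref{gap}, and we assume its hypotheses. The endpoints of the cylinders of order $n$ divide $[0,1]$ into closed intervals, the \emph{net intervals} of order $n$. A cylinder $f_w([0,1])$ of order $n$ either contains such an interval $\Delta$ or misses its interior. In the first case, we say that $w$ \emph{covers} $\Delta$ in the \emph{position} $\rho^{-n}(\min\Delta-f_w(0))$. Feng assigns to each net interval a characteristic vector, which we call its \emph{type}.

\begin{thmb}(See \cite{F03,F09} and the summary in \cite[Section 2]{Z}.)
The set $\Omega$ of types is finite. The type $\alpha$ of a net interval $\Delta$ of order $n$ determines the number $\ell(\alpha)=\rho^{-n}|\Delta|$, the set of positions in which $\Delta$ is covered, and the left-to-right list of the types of the net intervals of order $n+1$ in $\Delta$. The entries of this list are distinct. Draw an edge from $\alpha$ to each of them. The resulting graph has exactly one strongly connected component $\hat\Omega$ that no edge leaves.
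\end{thmb}

Let $\Delta'\subset\Delta$ be net intervals of consecutive orders, with types $\alpha'$ and $\alpha$. Let $w$ cover $\Delta$ in position $r$. The number of letters $j$ such that $wj$ covers $\Delta'$ in position $r'$ depends only on $\alpha,\alpha',r,r'$. It is the $(r,r')$ entry of a matrix $B(\alpha,\alpha')$. For a path $\sigma$ with $|\sigma|$ edges, let $B_\sigma$ be the product of these matrices along $\sigma$, and let $\|B_\sigma\|$ be the sum of its entries.

Every column of $B(\alpha,\alpha')$ is non-zero, since every word covering $\Delta'$ has a parent covering $\Delta$. Every row is non-zero because $K=[0,1]$ (cf. \cite{HHM} and \cite[Lemma 3.1]{Z}). As the entries are integers, it follows that
\begin{equation}\label{norm}
\max(\|B_\sigma\|,\|B_{\sigma'}\|)\leq\|B_{\sigma\sigma'}\|\leq\|B_\sigma\|\,\|B_{\sigma'}\|.
\end{equation}

Fix $\alpha_0\in\hat\Omega$ and a net interval $I_0$ of type $\alpha_0$. By Theorem B, every net interval contains one of type $\alpha_0$. A path $\sigma$ starting at $\alpha_0$ determines a net interval $\Delta_\sigma\subset I_0$, and the number of words covering $\Delta_\sigma$ is $\asymp\|B_\sigma\|$. The measure $\mu$ has no atoms and has full support, and there are finitely many types and positions. Therefore
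\begin{equation}\label{mass}
\mu(\Delta_\sigma)\asymp N^{-|\sigma|}\|B_\sigma\|,\qquad|\Delta_\sigma|\asymp\rho^{|\sigma|}.
\end{equation}

Under Lebesgue measure, the types of the successive net intervals containing $x$ form a Markov chain with transition probabilities $\rho\ell(\alpha')/\ell(\alpha)$. Almost surely it enters $\hat\Omega$. Let $\nu$ be the stationary law of this chain on the infinite paths in $\hat\Omega$. It is ergodic, and $\nu([\sigma])\asymp\rho^{|\sigma|}$, where $[\sigma]$ is the set of infinite paths that begin with $\sigma$. By Kingman's theorem, there is a $\lambda\geq0$ such that
\begin{equation}\label{lyap}
\lim_{n\to\infty}\frac1n\log\|B_{\sigma|_n}\|=\lambda\quad\text{for $\nu$-almost every infinite path }\sigma,
\end{equation}
where $\sigma|_n$ consists of the first $n$ edges.

\subsection{Gibbs measures}
The following theorem is due to Feng and Lau \cite[Theorem 3.2]{FL02} for norms of matrix products. We quote it in the form of \cite[Theorem 5.5]{F11}.

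\begin{thmc}
Let $\phi$ be a positive function on the finite paths of a finite strongly connected graph. Suppose that, for some $C$, we have $\phi(\sigma\sigma')\leq C\phi(\sigma)\phi(\sigma')$ whenever $\sigma\sigma'$ is a path, and any two paths $\sigma,\sigma'$ can be joined by a path $\sigma''$ with $|\sigma''|\leq C$ and $\phi(\sigma\sigma''\sigma')\geq C^{-1}\phi(\sigma)\phi(\sigma')$. Then there are $P\in\mathbb{R}$ and an ergodic shift-invariant probability measure $\xi$ with $\xi([\sigma])\asymp\phi(\sigma)e^{-P|\sigma|}$.
\end{thmc}

\section{Proof of Theorem \ref{main}}
Let $q:=\PP(W=\emptyset)$. If $q=1$, then (a), (b) and (c) all fail, so we assume $0<q<1$. Put $\Lambda:=-\log q$ and
\[
y(x):=-\log\PP(x\notin E)\in[0,\Lambda],\qquad x\in\mathbb{R}^d.
\]
For $z\in K$, define the column vector $y_z:=(y(h^{-1}z))_{h\in\Gamma}$. Let $Y$ be the closure of $\{y_z:z\in K\}$ in $[0,\Lambda]^\Gamma$.

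We will show that $Y$ is invariant under maps that are strictly smaller than the $M_i$. Then we use the compactness of $Y$ to turn this into a uniform gain, which yields (c). For $i\in\A$, we define a continuous map $F_i$ of $[0,\Lambda]^\Gamma$ into itself by
\[
F_i(\zeta)(h):=-\log\EE\exp\Big(-\sum_{j\in W}\zeta(f_i^{-1}hf_j)\Big),
\]
where $\zeta$ is extended by zero outside $\Gamma$.

\begin{lemma}\label{rec}
We have $y_{f_i(z)}=F_i(y_z)$ for $z\in K$, and hence $F_i(Y)\subset Y$. Also $M_i\zeta\geq F_i(\zeta)$ for all $\zeta\in[0,\Lambda]^\Gamma$. For every $\eta>0$ there is an $\epsilon>0$ such that
\begin{equation}\label{loss}
(M_i\zeta)(h)\geq(1+\epsilon)F_i(\zeta)(h)\quad\text{whenever}\quad F_i(\zeta)(h)\geq\eta.
\end{equation}
\end{lemma}
\begin{proof}
Let $h\in\Gamma$ and $h_j:=f_i^{-1}hf_j$. With the notation of Remark \ref{zeroone}, the point $h^{-1}f_i(z)$ lies outside $E$ if and only if $h_j^{-1}z\notin E^j$ for all $j\in W$. If $h_j\notin\Gamma$, then $h_j(K)\cap K=\emptyset$ by the definition of $\Gamma$, so that $y(h_j^{-1}z)=0$. Conditioning on $W$ gives the first assertion.

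Let $X:=\sum_{j\in W}\zeta(h_j)$ and $t:=\EE X=(M_i\zeta)(h)$. We have $X=0$ on $\{W=\emptyset\}$. Jensen's inequality on $\{W\neq\emptyset\}$ gives
\[
F_i(\zeta)(h)\leq g(t):=-\log\big(q+(1-q)e^{-t/(1-q)}\big).
\]
The function $g$ is strictly concave, with $g(0)=0$ and $g'(0)=1$. So $g(t)/t$ is decreasing and less than $1$ for $t>0$. In particular $F_i(\zeta)(h)\leq t$. If $F_i(\zeta)(h)\geq\eta$, then $t\geq\eta$, and \eqref{loss} holds with $1+\epsilon:=\eta/g(\eta)$.
\end{proof}

Next we pass from an open set to a single cylinder, and from there to all of $K$.

\begin{lemma}\label{nonzero}
If {\rm(b)} holds, then $0\notin Y$.
\end{lemma}
\begin{proof}
The $n$th approximation of $E$ takes finitely many values, all of them closed sets. Thus $x\mapsto\PP(x\in E)$ is a decreasing limit of upper semicontinuous functions, and the sets $\{y\geq1/k\}$ are closed. They cover $U$. By Baire's theorem, there is a $\delta>0$ such that $y\geq\delta$ on a non-empty open set. This set lies in $K$, so it contains a cylinder $f_u(K)$.

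Let $F_u:=F_{u_1}\circ\cdots\circ F_{u_n}$. By Lemma \ref{rec}, $F_u(y_z)({\rm id})=y(f_u(z))\geq\delta$ for all $z\in K$. By continuity, $F_u(\zeta)({\rm id})\geq\delta$ for all $\zeta\in Y$. Since $F_u(0)=0$, the lemma follows.
\end{proof}

For a family $\cS$ and a non-negative row vector $v$ indexed by $\Gamma$, we write
\[
\psi(v):=\min_{S\in\cS}v\one_S.
\]
The next lemma is the main step. The function $\Psi$ in its proof is an antinorm in the sense of Guglielmi and Protasov \cite{GP}.

\begin{lemma}\label{growth}
If $0\notin Y$, then {\rm(c)} holds.
\end{lemma}
\begin{proof}
Let $\cS$ be the collection of the supports of the vectors in $Y$. It is a family, because $0\notin Y$. We claim that there is an $\eta>0$ such that, for every $\zeta\in Y$, the set
\[
L_\eta(\zeta):=\{h\in\Gamma:\zeta(h)\geq\eta\}
\]
contains a member of $\cS$. Otherwise there are $\zeta_k\in Y$ such that $L_{1/k}(\zeta_k)$ contains no member of $\cS$. Along a subsequence, this set equals a fixed $L$, and $\zeta_k$ converges to some $\zeta\in Y$. The support of $\zeta$ is then a member of $\cS$ contained in $L$, a contradiction.

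Define $\Psi(v):=\min_{\zeta\in Y}v\zeta$. By the claim, and since $Y\subset[0,\Lambda]^\Gamma$,
\begin{equation}\label{compare}
\eta\psi(v)\leq\Psi(v)\leq\Lambda\psi(v).
\end{equation}
Let $\zeta\in Y$ and $\zeta':=F_i(\zeta)\in Y$. By Lemma \ref{rec} and the claim,
\[
vM_i\zeta\geq v\zeta'+\epsilon\sum_{h\in L_\eta(\zeta')}v(h)\zeta'(h)\geq\Psi(v)+\epsilon\eta\psi(v).
\]
We take the minimum over $\zeta$ and use \eqref{compare}. This gives
\[
\Psi(vM_i)\geq(1+\epsilon\eta/\Lambda)\Psi(v)\qquad\text{for all } v\geq0,\ i\in\A.
\]
By iteration and \eqref{compare}, there is an $m$ such that
\begin{equation}\label{big}
\psi(vM_u)\geq3\,{\rm card}(\Gamma)\,\psi(v)\qquad\text{for all } v\geq0,\ u\in\A_m.
\end{equation}

Now fix $S\in\cS$ and $u\in\A_m$. Let $J:=\{h:(M_u\one_S)(h)<2\}$, and let $v$ be the indicator row vector of $J$. Then $\psi(vM_u)\leq vM_u\one_S\leq2\,{\rm card}(\Gamma)$. By \eqref{big}, $\psi(v)<1$. As $\psi(v)$ is an integer, it is zero. So some $S'\in\cS$ is disjoint from $J$, which means that $M_u\one_S\geq2\cdot\one_{S'}$.
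\end{proof}

For the converse, we use a large deviation bound and a union bound, as in \cite{FG,DS}. We run the argument on many copies of $E$ at once. In this way we need not show that a suitable initial configuration occurs within a single copy.

\begin{lemma}\label{cover}
If {\rm(c)} holds, then {\rm(a)} holds.
\end{lemma}
\begin{proof}
Let $R$ be a large integer. Take independent copies $E^{h,l}$ of $E$, for $h\in\Gamma$ and $1\leq l\leq R$. An \emph{individual} of generation $n$ is a triple $(h,l,w)$, where $w\in\A_n$ is retained in the construction of $E^{h,l}$. For $u\in\A_n$ and $h'\in\Gamma$, let $Z_u(h')$ be the number of individuals of generation $n$ with $f_u^{-1}hf_w=h'$. Every coordinate of the row vector $Z_u$ equals $R$ when $u$ is empty.

Let $u\in\A_n$, $u'\in\A_m$ and $S\in\cS$, and condition on the generations up to $n$. Each individual counted in $Z_u$ contributes a number of descendants to $Z_{uu'}\one_S$. These contributions are independent and lie in $[0,N^m]$. With $S'$ as in (c), the mean of their sum is at least
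\[
Z_uM_{u'}\one_S\geq2Z_u\one_{S'}\geq2\psi(Z_u).
\]
Chernoff's bound says that such a sum, with mean $a$, is less than $\frac34a$ with probability at most $\exp(-a/(32N^m))$. So the conditional probability that $Z_{uu'}\one_S<\frac32\psi(Z_u)$ is at most $\exp(-\psi(Z_u)/(16N^m))$.

Let $G_k$ be the event that $\psi(Z_u)\geq R(3/2)^k$ for all $u\in\A_{km}$. The event $G_0$ is certain, and
\[
\sum_{k\geq0}\PP(G_k\setminus G_{k+1})\leq{\rm card}(\cS)\sum_{k\geq0}N^{(k+1)m}\exp\Big(-\frac{R(3/2)^k}{16N^m}\Big).
\]
For large $R$ the right side is less than $1$. Then, with positive probability, all the $G_k$ occur.

In that case, every cylinder $f_u(K)$ of order $km$ meets $hf_w(K)$ for some individual $(h,l,w)$ of generation $km$. The diameters of the cylinders tend to zero, so compactness gives
\[
K\subset\bigcup_{h\in\Gamma}\bigcup_{l=1}^Rh(E^{h,l}).
\]
Since $K$ has interior points, so has one of these finitely many closed sets. Each $E^{h,l}$ has the law of $E$, and (a) follows.
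\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (a) holds, then some ball with rational centre and radius lies in $E$ with positive probability, and (b) follows. Lemmas \ref{nonzero}, \ref{growth} and \ref{cover} give (b)$\Rightarrow$(c)$\Rightarrow$(a).

Suppose that these conditions hold. We apply Remark \ref{zeroone} to the subtree above each word. Almost surely, the part of $E$ generated by each retained word is either empty or has interior points. Every point of $E$ lies in such parts of arbitrarily small diameter. So $E$ is the closure of its interior.

We turn to $E_p$. Let $\kappa_*$ denote the right side of \eqref{formula}. Condition (c) says that $p^m\kappa_m(\cS)\geq2$ for some $m$ and $\cS$. From the definition, $\kappa_{m+m'}(\cS)\geq\kappa_m(\cS)\kappa_{m'}(\cS)$. Hence (c) is equivalent to $p\kappa_*>1$. By Theorem A, $p\beta_*>1$ implies (b), and (b) implies $p\beta_*\geq1$. Thus, for all $p\in(0,1)$,
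\[
p\beta_*>1\ \Longrightarrow\ p\kappa_*>1\ \Longrightarrow\ p\beta_*\geq1.
\]
We have $\beta_*\geq1$ because $K$ has interior points, and $\kappa_*\geq1$ by taking $\cS=\{\{{\rm id}\}\}$. It follows that $\beta_*=\kappa_*$, and the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{gap}}
We use the notation of Subsection \ref{net}. If $x$ is not an endpoint of a net interval, then the prefixes of its codings are exactly the words that cover the net intervals containing $x$. For every $x$, taking $\Pi$ to be the set of all prefixes of length $n$ shows that
\begin{equation}\label{upper}
\beta(x)\leq\liminf_{n\to\infty}\big({\rm card}\{w\in\A_n:x\in f_w(K)\}\big)^{1/n}.
\end{equation}

We first find a positive matrix product. The maximality argument is the one of Feng and Lau \cite{FL09}; see also \cite{HHM}.

\begin{lemma}\label{positive}
There is a path $\tau$ from $\alpha_0$ to $\alpha_0$ such that all entries of $B_\tau$ are at least $1$ and $\Delta_\tau$ lies in the interior of $I_0$. Consequently, whenever $\sigma\tau\sigma'$ is a path,
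\begin{equation}\label{super}
\|B_{\sigma\tau\sigma'}\|\geq\|B_\sigma\|\,\|B_{\sigma'}\|.
\end{equation}
\end{lemma}
\begin{proof}
Choose a net interval $\Delta^*$, of order $l$ say, that is covered in the largest possible number $k$ of positions. Let $w$ cover a net interval $\Delta$. Since $K=[0,1]$, there is an extension $\tilde w$ of $w$ whose cylinder lies in the interior of $\Delta$. The interval $f_{\tilde w}(\Delta^*)$ contains a net interval $\Delta'$ of order $|\tilde w|+l$. Extensions of $\tilde w$ cover $\Delta'$ in $k$ positions, and by maximality there are no other positions. So, in the matrix of the path from $\Delta$ to $\Delta'$, the row of $w$ is positive.

We start at $I_0$ and treat the rows one at a time. The current row has a positive entry, and we prolong the path as above, using a word in the position of that entry. This makes the row positive. The rows treated earlier stay positive, since all columns of all our matrices are non-zero. Finally we prolong the path back to $\alpha_0$. The entries of $B_\tau$ are positive integers, which gives \eqref{super}.
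\end{proof}

\begin{lemma}\label{typical}
We have $\beta(x)=e^\lambda$ for Lebesgue almost every $x\in[0,1]$.
\end{lemma}
\begin{proof}
For almost every $x$, the path of types of $x$ enters $\hat\Omega$, satisfies \eqref{lyap} from then on, and contains $\tau$ with positive limiting frequency. Fix such an $x$ that is not an endpoint. By \eqref{upper}, $\beta(x)\leq e^\lambda$.

Let $T\geq|\tau|$. Let $n_1$ be the starting time of an occurrence of $\tau$, and let $n_{k+1}$ be the first such time not less than $n_k+T$. Then $n_{k+1}/n_k\to1$. Write the path from time $n_k$ to time $n_{k+1}$ as $\tau\sigma^k$, and put $d_k:=\|B_{\sigma^k}\|$. By Lemma \ref{positive}, each row sum of $B_{\tau\sigma^k}$ is at least $d_k$. So each prefix of length $n_k$ of a coding of $x$ extends to at least $d_k$ such prefixes of length $n_{k+1}$.

Starting from one prefix of length $n_1$ and dividing mass equally at each stage, we obtain a probability measure on the codings of $x$. It gives mass at most $(d_1\cdots d_{k-1})^{-1}$ to the codings with any given prefix of length at least $n_k$. Since $n_{k+1}/n_k\to1$, this yields
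\[
\beta(x)\geq\liminf_{k\to\infty}(d_1\cdots d_{k-1})^{1/n_k}.
\]
By \eqref{norm} and \eqref{lyap}, $\|B_\tau\|^{k-1}d_1\cdots d_{k-1}\geq e^{\lambda n_k+o(n_k)}$. Also $k-1\leq n_k/T$. Hence $\beta(x)\geq e^\lambda\|B_\tau\|^{-1/T}$, and we let $T\to\infty$.
\end{proof}

\begin{lemma}\label{singular}
If $\mu$ is singular, then $\beta_*<e^\lambda$.
\end{lemma}
\begin{proof}
We first show that there is a $c>0$ such that
\begin{equation}\label{floor}
\|B_\sigma\|\geq c\beta_*^{|\sigma|}\quad\text{for every path $\sigma$ in }\hat\Omega.
\end{equation}
By adding at most ${\rm card}(\Omega)$ edges at each end, we extend $\sigma$ to a path $\tilde\sigma$ from $\alpha_0$ to $\alpha_0$. Inside each net interval of type $\alpha_0$, the periodic path $\tau\tilde\sigma\tau\tilde\sigma\cdots$ determines a point $x$. These points are dense in $[0,1]$. None of them is an endpoint, by the choice of $\tau$. By \eqref{upper} and \eqref{norm}, they satisfy $\beta(x)\leq\|B_{\tau\tilde\sigma}\|^{1/|\tau\tilde\sigma|}$. So the same bound holds for $\beta_*$. As $\beta_*\geq1$, we get $\beta_*^{|\sigma|}\leq\|B_{\tau\tilde\sigma}\|$, and \eqref{floor} follows from \eqref{norm}.

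Suppose that $\|B_\sigma\|\beta_*^{-|\sigma|}$ were also bounded above. By \eqref{mass}, we would have
\[
\mu(\Delta_\sigma)\asymp(\beta_*/(N\rho))^{|\sigma|}\,|\Delta_\sigma|.
\]
Summing over the paths of length $n$ from $\alpha_0$ gives $\beta_*=N\rho$. Then $\mu$ is absolutely continuous on $I_0$, contrary to the hypothesis.

So this ratio is unbounded. By \eqref{norm}, it is also unbounded over the paths from $\alpha_0$ to $\alpha_0$. We choose such a path $\sigma^*$ with
\[
c\,\|B_{\sigma^*}\|\geq2\beta_*^{|\sigma^*|+2|\tau|}.
\]
By the ergodic theorem, there is a $\delta>0$ with the following property. For $\nu$-almost every $\sigma$ and all large $n$, the path $\sigma|_n$ contains $k\geq\delta n$ disjoint copies of $\tau\sigma^*\tau$. We apply \eqref{super} at each of the $2k$ copies of $\tau$, and \eqref{floor} to the $k+1$ remaining pieces other than the copies of $\sigma^*$. This gives $\|B_{\sigma|_n}\|\geq c\,2^k\beta_*^n$. Hence $\lambda\geq\log\beta_*+\delta\log2$.
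\end{proof}

\begin{lemma}\label{ac}
If $\mu$ is absolutely continuous, then $\|B_\sigma\|\asymp(N\rho)^{|\sigma|}$ for the paths in $\hat\Omega$, and $\beta_*=e^\lambda=N\rho$.
\end{lemma}
\begin{proof}
By \eqref{norm} and \eqref{super}, Theorem C applies to $\phi(\sigma):=\|B_\sigma\|$ on $\hat\Omega$. Let $\xi$ and $P$ be as in that theorem. Summing \eqref{mass} over the paths of length $n$ from $\alpha_0$ shows that $P=\log N$. Therefore $\xi([\sigma])\asymp\mu(\Delta_\sigma)$ for these paths, while $\nu([\sigma])\asymp|\Delta_\sigma|$. As $\mu$ is absolutely continuous, $\xi$ and $\nu$ are not mutually singular. Both are ergodic, so $\xi=\nu$. This gives $\|B_\sigma\|\asymp(N\rho)^{|\sigma|}$, and hence $e^\lambda=N\rho$. By Lemma \ref{typical}, $\beta_*\leq N\rho$.

Let $x\in I_0$, and choose nested net intervals $\Delta_n\subset I_0$ of order $n$ that contain $x$. There are constants $c,C>0$ such that at least $c(N\rho)^n$ words cover $\Delta_n$, and at most $C(N\rho)^{n-|w|}$ of them have a given prefix $w$. Let $\Pi$ be as in the definition of $\beta(x)$. For large $n$, each word covering $\Delta_n$ has a prefix in $\Pi$. Thus $\sum_{w\in\Pi}(N\rho)^{-|w|}\geq c/C$. So $\beta\geq N\rho$ on $I_0$, and $\beta_*\geq N\rho$.
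\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
The expected Lebesgue measure of $E_p$ is $\int_0^1\PP(x\in E_p)\,dx$. The assertions before (1) therefore follow from Lemma \ref{typical}, Theorem A and Remark \ref{zeroone}. Part (2) follows from Lemma \ref{singular} and Theorem \ref{main}.

Part (1) follows from Lemma \ref{ac} and Theorem \ref{main}, except for the claim that $E_p$ is null when $p=1/(N\rho)$. For this $p$, let $X_n$ be the number of retained words $w\in\A_n$ with $x\in f_w(K)$. By Lemma \ref{ac}, $\sup_n\EE X_n<\infty$ for almost every $x$. By Fatou's lemma, $\liminf_nX_n<\infty$ almost surely. If $X_n\leq k$, then $X_{n+1}=0$ with conditional probability at least $(1-p)^{Nk}$. So $X_n=0$ eventually, almost surely. Thus $\PP(x\in E_p)=0$ for almost every $x$.
\end{proof}

\section{Examples}
\begin{example}
Divide $[0,1]^k$ into $L^k$ congruent cubes, keep a random collection of them, and repeat independently inside each cube that is kept. The law of the collection is arbitrary, except that it is empty with positive probability. Let $Q$ be an integer $d\times k$ matrix of rank $d$. The image of the limit set under $Q$ is a set $E$ as above, for the maps
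\[
x\mapsto(x+Qe)/L,\qquad e\in\{0,\ldots,L-1\}^k.
\]
Here $K=Q([0,1]^k)$ has interior points, and $\Gamma$ consists of translations by a bounded set of integer vectors. So Theorem \ref{main} applies to every rational projection of inhomogeneous or correlated fractal percolation.
\end{example}

\begin{example}
Let $1/\rho\in(1,2)$ be a Pisot number, and let $f_1(x)=\rho x$ and $f_2(x)=\rho x+1-\rho$. The FTC holds by \cite[Theorem 2.9]{NW}, and $\mu$ is singular by \cite{Er}. By Theorem \ref{gap}, there is an interval of parameters $p$ for which $E_p$, when non-empty, almost surely has positive measure and empty interior. For the golden ratio, a dense set of points have only countably many codings \cite{SV}. Then $\beta_*=1$, and this interval is $(e^{-\lambda},1)$.
\end{example}

In the last two examples, the IFS consists of $a_k$ copies of $x\mapsto(x+k)/L$, for $0\leq k\leq2L-2$. We put $a_k:=0$ for other $k$. These maps send $[0,2]$ into itself. Let $x=i+\sum_{n\geq1}\theta_nL^{-n}$, with $i\in\{0,1\}$ and $0\leq\theta_n<L$. We say that $w\in\A_n$ has \emph{index} $k\in\{0,1\}$ if
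\[
f_w^{-1}(x)=k+\sum_{l\geq1}\theta_{n+l}L^{-l}.
\]
A word of length $n-1$ and index $k$ has $C_{\theta_n}(k,k')$ children of index $k'$, where
\[
C_\theta(k,k'):=a_{Lk+\theta-k'}.
\]
Every sequence whose prefixes all have an index is a coding of $x$. If $x$ is not an $L$-adic rational, there are no other codings.

\begin{example}
Let $L=3$ and $(a_0,\ldots,a_4)=(1,3,3,1,0)$. Up to scaling, $\mu$ is the $3$-fold convolution of the Cantor measure. The set $E_p$ is the image, under the sum of the coordinates, of percolation on the cube of the middle-third Cantor set. We have
\[
C_0=\begin{pmatrix}1&0\\1&3\end{pmatrix},\quad C_1=\begin{pmatrix}3&1\\0&1\end{pmatrix},\quad C_2=\begin{pmatrix}3&3\\0&0\end{pmatrix}.
\]
Let $t:=(\sqrt{13}-1)/6$, so that $3t^2+t=1$. We show that $E_p$ contains an interval with positive probability if and only if $p>t$. The same quadratic irrational occurs among the local dimensions of $\mu$ found by Hu and Lau \cite{HL}.

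The spectral radius of $C_0C_1$ is $(7+\sqrt{13})/2=t^{-2}$. The points whose expansions end in $0101\cdots$ are dense, so $\beta_*\leq1/t$ by \eqref{upper}.

For the reverse inequality, put $c:=1+2t$. The following table lists four column vectors and their images.
\[
\begin{array}{c|ccc}
\zeta&tC_0\zeta&tC_1\zeta&tC_2\zeta\\ \hline
(1,t)&(t,1)&t(1,t)+(1-t)(c,0)&(c,0)\\
(t,1)&t(t,1)+(1-t)(0,c)&(1,t)&(c,0)\\
(c,0)&(tc,tc)&(3tc,0)&(3tc,0)\\
(0,c)&(0,3tc)&(tc,tc)&(3tc,0)
\end{array}
\]
Let $V$ be the convex hull of the four vectors. Since $3t>1$ and $tc\geq(1+t)/2$, each $tC_\theta\zeta$ with $\zeta\in V$ dominates a vector of $V$.

Let $x\in(1/3,2/3)$, so that both indices occur among the words of length $1$. Given $n$, choose $\zeta_n\in V$, and then $\zeta_{n-1},\ldots,\zeta_1\in V$ with $\zeta_{l-1}\leq tC_{\theta_l}\zeta_l$. Give a word of length $l$ and index $k$ the weight $t^l\zeta_l(k)\leq ct^l$. For $l<n$, the weight of a word is at most the total weight of its children. The words of length $1$ have total weight at least $t(1+t)$.

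Let $\Pi$ be as in the definition of $\beta(x)$. By compactness, for large $n$ every word of length $n$ with an index has a prefix in $\Pi$. It follows that $c\sum_{w\in\Pi}t^{|w|}\geq t(1+t)$. Hence $\beta_*=1/t$, and Theorem \ref{main} gives the claim.
\end{example}

\begin{example}\label{counter}
Let $L=4$ and $(a_0,\ldots,a_6)=(2,1,0,1,0,1,2)$. Then $K=[0,2]$, and
\[
C_0=\begin{pmatrix}2&0\\0&1\end{pmatrix},\quad C_1=\begin{pmatrix}1&2\\1&0\end{pmatrix},\quad C_2=\begin{pmatrix}0&1\\2&1\end{pmatrix},\quad C_3=\begin{pmatrix}1&0\\0&2\end{pmatrix}.
\]
All rows and columns are non-zero, and $C_1^2$ is positive. Each $C_\theta$ has permanent $2$. So multiplication by $C_\theta$ at least doubles the product of the two coordinates of a non-negative row vector. Together with $C_0C_3=2I$, this shows that the lower spectral radius is
\[
\lim_{n\to\infty}\min_{\theta_1,\ldots,\theta_n}\|C_{\theta_1}\cdots C_{\theta_n}\|^{1/n}=\sqrt2.
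\]
It also shows that every $x\in[1/4,1/2]$ lies in $f_w(K)$ for at least $2^{n/2}$ words $w\in\A_n$. For $p>1/\sqrt2$, the expected number of retained words covering $x$ thus grows exponentially, uniformly on this interval.

Nevertheless, $E_p$ almost surely has empty interior for every $p<1$. Consider the points whose expansions end in $0^{n_1}3^{n_2}0^{n_3}3^{n_4}\cdots$, where $n_k/(n_1+\cdots+n_{k-1})\to\infty$. They are dense and are not $4$-adic rationals. Along this tail, the index is inherited by children. Words of index $0$ have one child during a block of $3$'s, and words of index $1$ have one child during a block of $0$'s.

Let $\Pi$ consist of the words of index $0$ at the end of a late block of $3$'s and the words of index $1$ at the end of a late block of $0$'s. The number of words of each kind is subexponential in their length. So $\beta(x)=1$ at these points, and $\beta_*=1$.
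\end{example}

\begin{remark}
(1) The hypothesis $\PP(W=\emptyset)>0$ cannot be omitted from Theorem \ref{main}. For the maps $x/2$ and $(x+1)/2$, with $W=\A$, condition (a) holds and (c) fails. (2) For singular $\mu$, Theorem \ref{gap} does not decide the Lebesgue measure of $E_p$ at $p=e^{-\lambda}$. (3) The proof of Lemma \ref{growth} depends on the finiteness of $\Gamma$. We do not know whether (b) implies (a) without the FTC.
\end{remark}

\end{document}
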